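\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}

\title{Two-Sided Product Expanding Codes via Random Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Product expansion is the property required of the local codes in constructions of quantum locally testable codes on cubical complexes. Kalachev and Panteleev (FOCS, 2025) proved that any fixed number of random linear codes over a large field of characteristic two have this property, using asymptotically good locally testable codes. Chattopadhyay, Ringach, and Spooner (2026) gave a proof over large prime fields that uses norm estimates for random real matrices instead.

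We give a short elementary proof that needs neither tool. We cut each side of the grid in two at random, treat the resulting boxes recursively, and combine the codes by direct sums. The recursion ends when coordinate subspaces suffice.

The proof works in every characteristic and at every block length. For $D$ codes with rates in $[\rho,1-\rho]$ it gives two-sided expansion $2^{-O(D^2)}\rho^D$. This improves on the constant of Chattopadhyay, Ringach, and Spooner for all $D$ and $\rho$, and the power of $\rho$ is optimal.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

A \emph{linear code} of length $n$ is a subspace $\cC\subseteq\F_q^n$, and its \emph{rate} is $\dim(\cC)/n$. Several constructions of quantum LDPC codes \cite{PK22,DHLV23} and quantum locally testable codes \cite{DLV24} build a long code by placing short codes on an expanding complex. Their analysis requires the short codes, and also their duals, to be \emph{product expanding}. This paper gives a simple reason why random codes meet that requirement.

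\paragraph{Product expansion}
Take codes $\cC_1,\dots,\cC_D\subseteq\F_q^n$ and consider words $c\colon[n]^D\to\F_q$. A \emph{line-codeword} is obtained by writing a codeword of some $\cC_i$ along one line parallel to the $i$-th axis, and zeros everywhere else. The line-codewords span the \emph{check-product code}
\[
  \cC_1\boxplus\cdots\boxplus\cC_D=(\cC_1^\perp\otimes\cdots\otimes\cC_D^\perp)^\perp .
\]
A word of Hamming weight $|c|$ cannot be a sum of fewer than $|c|/n$ line-codewords. Product expansion says that this bound is attained up to a constant factor.

\begin{definition}[Product expansion]
The tuple $(\cC_1,\dots,\cC_D)$ is \emph{$\nu$-product expanding} if each $c\in\cC_1\boxplus\cdots\boxplus\cC_D$ is a sum of at most $|c|/(\nu n)$ line-codewords. It is \emph{two-sided $\nu$-product expanding} if the same also holds for $(\cC_1^\perp,\dots,\cC_D^\perp)$.
\end{definition}

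Throughout, \emph{random codes} of dimensions $k_1,\dots,k_D$ are independent, uniformly distributed subspaces of those dimensions. Pairs of random codes were treated in \cite{KP22,DHLV23}. Kalachev and Panteleev \cite{KP25} handled every fixed $D$ over large fields of characteristic two. The main theorem of Chattopadhyay, Ringach, and Spooner is the following version over prime fields.

\begin{theorem}[\cite{CRS26}]\label{thm:crs}
For all $D\ge1$ and $\rho\in(0,1/2)$ there is $\nu>0$ with the following property. Let $n$ be large enough in terms of $D$ and $\rho$, and let $k_1,\dots,k_D\in[\rho n,(1-\rho)n]$ be integers. Then for some prime $p=O_D(2^{n^D}n^D\log n)$, random codes of these dimensions in $\F_p^n$ fail to be two-sided $\nu$-product expanding with probability at most $1/\log(n+1)$.
\end{theorem}

\subsection{Motivation}

The proofs in \cite{KP25} and \cite{CRS26} share a simple outline, and each has one hard step. Our aim is to make that step easy.

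\paragraph{The technique of \cite{KP25}}
A set $M\subseteq[n]^D$ is called \emph{inner-generated} if each check-product codeword supported on $M$ is a sum of line-codewords whose lines lie in $M$. One enlarges the support of a given word to a so-called $\varepsilon$-closed set of comparable size, and it then suffices to show that such sets are inner-generated. This is a rank condition. Once it holds for one tuple of codes, a \emph{witness}, it holds for most tuples over a large field. The hard step is to find a witness. In \cite{KP25} it is built from asymptotically good locally testable codes (LTCs), whose existence is a deep theorem \cite{DELLM22,PK22}.

\paragraph{The technique of \cite{CRS26}}
Chattopadhyay, Ringach, and Spooner avoid LTCs by letting the witness depend on $M$. Their witnesses are random sign matrices over the reals. The analysis decomposes the relevant space into atoms, bounds the norm of a Gram matrix by the trace method and an enumeration of Wigner words, and then passes from the reals to a large characteristic.

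\subsection{Our results}

We also let the witness depend on the set, but we obtain it as a direct sum of shorter witnesses.

\begin{theorem}[Simplified version of Theorem~\ref{thm:main}]\label{thm:intro}
Let $D\ge1$, $n\ge2$, $\rho\in(0,1/2)$, and let $q$ be any prime power. Random codes in $\F_q^n$ of dimensions $k_1,\dots,k_D\in[\rho n,(1-\rho)n]$ are two-sided $\nu$-product expanding, where
\[
  \nu=\frac1D\Bigl(\frac{\rho}{2^{16D+1}}\Bigr)^{D},
\]
with probability at least $1-n^D2^{n^D+2}/q$.
\end{theorem}

Theorem~\ref{thm:crs} follows by taking $q$ to be a prime of the right size. The full statement in \cite{CRS26} includes an explicit expansion constant, of order $\rho^{3D^2}$ for fixed $D$. We check in Section~\ref{sec:main} that ours is always larger, and that the order $\rho^D$ cannot be improved. Apart from linear algebra, we use only the Schwartz--Zippel lemma and, to pick the prime, Bertrand's postulate.

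\paragraph{Related work}
Inner-generated sets, the passage from a witness to random codes, and the union bound over a tuple and its dual are due to Kalachev and Panteleev \cite{PK24,KP25}. We reprove what we need. The use of a separate witness for each set, and the description of sets by the anchors of their planes, come from \cite{CRS26}.

What is new here is the recursive construction of witnesses. Its ingredients are familiar from other subjects. Specializing to direct sums is used to compute generic ranks for secant varieties \cite{AOP09}. Repeated random halving with summable losses appears in graph coloring \cite{Alo92}. Our moment estimate follows the method of Janson, Oleszkiewicz, and Ruci\'nski \cite{JOR04}. Lemma~\ref{lem:cover}, which replaces the $\varepsilon$-closure of \cite{KP25}, is the standard cheapest-cover argument for Hausdorff content.

Other recent papers prove product expansion for algebraic codes. These include randomly punctured Reed--Solomon codes \cite{LLL26}, Reed--Solomon codes on norm-one grids in characteristic two \cite{GJ26,CHLT26}, and, in one-sided form, triples of algebraic-geometry codes over a fixed field \cite{DH26}. Our argument does not use these results and does not produce such structured codes.

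\paragraph{Organization.}
Section~\ref{sec:overview} sketches the idea, and the complete proof occupies Sections~\ref{sec:prelim}--\ref{sec:split}. Section~\ref{sec:prelim} defines loads and witnesses. Section~\ref{sec:main} deduces the main theorem from the existence of witnesses, and Section~\ref{sec:witness} constructs them using a splitting lemma proved in Section~\ref{sec:split}. Section~\ref{sec:open} lists some questions.

\section{Proof Overview}\label{sec:overview}

Consider first $D=2$ and a set $S\subseteq[n]^2$ with at most $s$ points on each line and at most $s^2$ points in total. We want codes of codimension $O(s)$ whose check-product has no nonzero word supported on $S$.

If $s$ is a constant, this is trivial. The set $S$ meets only $O(1)$ rows and columns, and we take the codes of all words that vanish in those positions. If $s$ is large, split the rows and the columns into two random halves. Each of the four blocks satisfies roughly the same hypothesis with $s/2$ in place of $s$. Suppose that codimension $r$ is enough for each block. Then generic codes of codimension $r$ on the four halves work for all the blocks at once, and their direct sums work for $S$ with codimension $2r$. So the codimension doubles when $s$ doubles.

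The general proof has three parts.
\begin{enumerate}
  \item We cover the support of a word by axis-parallel planes as cheaply as possible, at a price proportional to $s^d$ for a plane of dimension $d$. A cheapest cover is not concentrated anywhere, which we express by saying that its \emph{load} at scale $s$ is at most $1$.
  \item A random split of the grid into $2^D$ boxes takes us from scale $s$ to scale $s/2$, and multiplies the load by at most $(9s)^{D/\sqrt s}$. The product of these factors over all powers of two converges. At scale $1$, each box therefore contains boundedly many planes, and coordinate subspaces form a witness.
  \item Direct sums then give a witness of codimension $O_D(s)$ for the original cover. We take $s$ proportional to $\rho n$ and pass to random codes by the Schwartz--Zippel lemma.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

We write $z_+=\max\{z,0\}$. The Schwartz--Zippel lemma \cite{Sch80,Zip79} states that a nonzero polynomial of degree $d$ over a field $\K$ vanishes with probability at most $d/|E|$ when its variables are drawn independently and uniformly from a finite nonempty set $E\subseteq\K$. In particular, over an infinite field it takes a nonzero value somewhere.

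\subsection{Grids, anchors, and load}

A \emph{grid} is a product $X=X_1\times\cdots\times X_D$ of pairwise disjoint finite sets, which may be empty. The elements of $V=X_1\cup\cdots\cup X_D$ are its \emph{labels}. We regard $[n]^D$ as a grid by taking $D$ disjoint copies of $[n]$.

An \emph{anchor} is a set $a\subseteq V$ with at most one label from each $X_i$. We identify a point $x\in X$ with the anchor $\{x_1,\dots,x_D\}$. The points $x\supseteq a$ form the axis-parallel plane anchored at $a$. We name lines by their anchors: a \emph{line in direction $i$} is an anchor $\ell$ of size $D-1$ that misses $X_i$, and its points are $\ell\cup\{v\}$ for $v\in X_i$. For a family $\cA$ of anchors, put
\[
  M(\cA)=\{\text{points }x: x\supseteq a\text{ for some }a\in\cA\},\qquad
  L(\cA)=\{\text{lines }\ell: \ell\supseteq a\text{ for some }a\in\cA\}.
\]
Thus $M(\cA)$ is a union of planes, and $L(\cA)$ consists of the lines lying in those planes.

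\begin{definition}[Load]
The \emph{load} of $\cA$ at scale $s\ge1$ is
\[
  \Phi_s(\cA)=\max_{T\subseteq V}\ \sum_{a\in\cA,\ a\supseteq T}s^{-|a\setminus T|}.
\]
In particular, $\Phi_1(\cA)=|\cA|$.
\end{definition}

\begin{lemma}[Covering]\label{lem:cover}
For every $S\subseteq[n]^D$ and $1\le s\le n$, there is a family of anchors $\cA$ with
\[
  S\subseteq M(\cA),\qquad \Phi_s(\cA)\le1,\qquad |L(\cA)|\le Dn^{D-1}s^{-D}|S|.
\]
\end{lemma}

\begin{proof}
Among the families with $S\subseteq M(\cA)$, choose one of least cost $\sum_{a\in\cA}s^{-|a|}$. The family $S$ itself is a candidate, so this cost is at most $s^{-D}|S|$. Each anchor $a$ is a subset of at most $Dn^{D-1-|a|}\le Dn^{D-1}s^{-|a|}$ lines, and summing over $a$ bounds $|L(\cA)|$.

If $\Phi_s(\cA)>1$, then for some $T$ the members $a\supseteq T$ have total cost greater than $s^{-|T|}$. This $T$ is a subset of an anchor, so it is an anchor. Replacing those members by $T$ gives a cheaper cover, a contradiction.
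\end{proof}

\subsection{Witnesses}

Line-codewords and the check-product code are defined for codes $\cC_i\subseteq\K^{X_i}$, on any grid and over any field, just as in the introduction.

\begin{definition}[Witness]
The tuple $(\cC_1,\dots,\cC_D)$ is a \emph{witness} for $\cA$ if every word of $\cC_1\boxplus\cdots\boxplus\cC_D$ supported on $M(\cA)$ is a sum of line-codewords on lines of $L(\cA)$.
\end{definition}

The next lemma is the maximal extendability principle of \cite{PK24,KP25}.

\begin{lemma}[Witnesses are generic]\label{lem:generic}
Suppose that $\cA$ has a witness over $\K$ with dimensions $k_1,\dots,k_D$. Then there is a nonzero polynomial $f$ of degree at most $|X|+\sum_ik_i$, in the entries of a tuple $G$ of matrices $G_i\in\K^{k_i\times X_i}$, with the following property. Whenever $f(G)\ne0$, each $G_i$ has rank $k_i$, and the row spaces of the $G_i$ form a witness for $\cA$. The row spaces may be taken over any subfield containing the entries of $G$.
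\end{lemma}

\begin{proof}
For each $i$, write each row of $G_i$ along each line in direction $i$. The resulting words span the check-product $\cB$ of the row spaces. Let $\alpha(G)$ be the matrix whose rows are the words that come from lines in $L(\cA)$. Let $\beta(G)$ be the matrix whose rows are all of the words, restricted to $X\setminus M(\cA)$. Every entry of $\alpha$ and $\beta$ is zero or an entry of some $G_i$.

Suppose that each $G_i$ has rank $k_i$. As the dual of a tensor code, $\cB$ has dimension $N=|X|-\prod_i(|X_i|-k_i)$. Its words supported on $M(\cA)$ form the kernel of restriction to $X\setminus M(\cA)$. This kernel has dimension $N-\rank\beta(G)$ and contains the row space of $\alpha(G)$. Hence the row spaces of the $G_i$ form a witness if and only if
\[
  \rank\alpha(G)+\rank\beta(G)\ge N,
\]
and in that case equality holds. This criterion is unchanged by field extension.

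Let $G^*$ generate the given witness. In each of $\alpha,\beta,G_1,\dots,G_D$, choose a largest minor that is nonzero at $G^*$, where the empty minor is $1$. Let $f$ be the product of these minors. It is nonzero and has degree $N+\sum_ik_i$. If $f(G)\neq0$, then each of the $D+2$ matrices has at least the rank it has at $G^*$, so the criterion applies.
\end{proof}

\section{Two-Sided Product Expansion From Witnesses}\label{sec:main}

We now state the main theorem in full and reduce it to the existence of witnesses.

\begin{theorem}\label{thm:main}
Let $D\ge1$, $n\ge2$, $\rho\in(0,1)$, and let $q$ be a prime power. Put $\nu=\frac1D(\rho/2^{16D+1})^D$. Random codes in $\F_q^n$ of dimensions $k_1,\dots,k_D\le(1-\rho)n$ are $\nu$-product expanding with probability at least $1-n^D2^{n^D+1}/q$. If also $k_i\ge\rho n$ for all $i$, then they are two-sided $\nu$-product expanding with probability at least $1-n^D2^{n^D+2}/q$.
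\end{theorem}

The witnesses are supplied by the following theorem, which we prove in Section~\ref{sec:witness}.

\begin{theorem}\label{thm:witness}
Let $\K$ be an infinite field, let $s\ge1$ be a power of two, and let $\cA$ be a family of anchors in $[n]^D$ with $\Phi_s(\cA)\le1$. Then $\cA$ has a witness over $\K$ with any prescribed dimensions $0\le k_i\le n-2^{16D}s$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=2^{16D}$. If $\rho n<m$, then $1/(\nu n)\ge Dn^{D-1}$, which is the total number of lines, so every tuple is $\nu$-product expanding. Otherwise, let $s\ge1$ be the power of two with $ms\le\rho n<2ms$.

For each $S\subseteq[n]^D$, let $\cA_S$ be the family given by Lemma~\ref{lem:cover}. Since $n/s<2m/\rho$, we have $|L(\cA_S)|\le|S|/(\nu n)$. Since $k_i\le n-ms$, Theorem~\ref{thm:witness} gives a witness for $\cA_S$ with dimensions $k_i$ over the algebraic closure of $\F_q$. Lemma~\ref{lem:generic} then gives a nonzero polynomial $f_S$ of degree at most $n^D+Dn\le2n^D$.

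Draw matrices $G_i\in\F_q^{k_i\times n}$ independently and uniformly. By the Schwartz--Zippel lemma, all $2^{n^D}$ values $f_S(G)$ are nonzero with probability at least $1-n^D2^{n^D+1}/q$. On this event, the row spaces form a witness for every $\cA_S$. A check-product codeword with support $S$ is then a sum of line-codewords, one for each line of $L(\cA_S)$. So the row spaces are $\nu$-product expanding.

This event implies that all $G_i$ have full rank, so conditioning on full rank cannot lower its probability. Under that conditioning, the row spaces are random codes of dimensions $k_i$. This proves the first claim. Their duals are random codes of dimensions $n-k_i$, so the second claim follows by a union bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crs}, with its explicit constant]
Let $Q=\lceil n^D2^{n^D+2}\log(n+1)\rceil$. By Bertrand's postulate there is a prime $p$ with $Q<p\le2Q$. Apply Theorem~\ref{thm:main} with $q=p$.

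The constant stated in \cite[Section~5]{CRS26} is $\frac1D\bigl(\varepsilon/(2^D+1)\bigr)^D$, where
\[
  0<\varepsilon\le\tfrac1{16}\bigl(288\,(1+\rho^{-1/2})^2(1+4/\rho)^2\bigr)^{-D}.
\]
For $\rho<1/2$, the expression in the outer parentheses exceeds $2^8\cdot4\cdot32/\rho=2^{15}/\rho$. Hence $\varepsilon/(2^D+1)<\rho/2^{16D+1}$, and our $\nu$ is the larger constant.
\end{proof}

\begin{remark}[The power of $\rho$]\label{rem:sharp}
Take any codes of codimensions $r_i<n$, and let $t=\lfloor n^{1-D}\prod_ir_i\rfloor+1\le n$. The set of $x\in[n]^D$ with $(x_1+\dots+x_D)\bmod n\in\{0,\dots,t-1\}$ has $tn^{D-1}>\prod_ir_i$ points, so it supports a nonzero check-product codeword $c$. The set meets each line in $t$ points, so $c$ needs at least $|c|/t$ line-codewords. The expansion constant is therefore at most $t/n\le\prod_i(r_i/n)+1/n$. When all the rates tend to $1-\rho$, this tends to $\rho^D$. (As we recall, the case $D=2$ of this bound is in \cite{KP22}.)
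\end{remark}

\section{Witnesses Via Direct Sums}\label{sec:witness}

In this section we prove Theorem~\ref{thm:witness}. Fix an infinite field $\K$.

\begin{definition}
Let $r\ge0$ be an integer. A family of anchors in a grid $X$ is \emph{$r$-good} if it has a witness over $\K$ for every choice of dimensions $0\le k_i\le(|X_i|-r)_+$.
\end{definition}

A \emph{split} of $X$ consists of partitions $X_i=X_i^0\sqcup X_i^1$ for $i\in[D]$, where the parts may have any sizes. Each $b\in\{0,1\}^D$ determines a \emph{box} $X^b=\prod_iX_i^{b_i}$, which is a grid with label set $V^b=\bigcup_iX_i^{b_i}$. A family $\cA$ induces the family $\cA^b=\{a\in\cA:a\subseteq V^b\}$ in this grid, and $M(\cA^b)=M(\cA)\cap X^b$.

The recursion needs three lemmas.

\begin{lemma}[Base case]\label{lem:base}
If $|\cA|\le r$, then $\cA$ is $r$-good.
\end{lemma}

\begin{lemma}[Gluing]\label{lem:glue}
If there is a split for which every $\cA^b$ is $r$-good, then $\cA$ is $2r$-good.
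\end{lemma}

\begin{lemma}[Splitting]\label{lem:split}
For every family $\cA$ and every $s\ge2$, there is a split such that
\[
  \Phi_{s/2}(\cA^b)\le(9s)^{D/\sqrt s}\,\Phi_s(\cA)\qquad\text{for all }b\in\{0,1\}^D.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Put $m=2^{16D}$ and $\Lambda_j=\prod_{h=1}^j(9\cdot2^h)^{D2^{-h/2}}$. We claim that, in every grid,
\[
  \Lambda_j\,\Phi_{2^j}(\cA)\le m\quad\Longrightarrow\quad\cA\text{ is $2^jm$-good}.
\]
For $j=0$ this is Lemma~\ref{lem:base}. For $j\ge1$, Lemma~\ref{lem:split} gives a split with $\Lambda_{j-1}\Phi_{2^{j-1}}(\cA^b)\le m$ for all $b$. By induction every $\cA^b$ is $2^{j-1}m$-good, and Lemma~\ref{lem:glue} proves the claim.

The theorem follows because $\Lambda_j\le m$ for all $j$. Indeed, $\log_29<3.2$, so
\[
  \log_2\Lambda_j\le D\sum_{h\ge1}(h+3.2)\,2^{-h/2}
  =D\bigl(4+3\sqrt2+3.2(1+\sqrt2)\bigr)<16D.\qedhere
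\]
\end{proof}

We prove the first two lemmas here and the third in Section~\ref{sec:split}.

\begin{proof}[Proof of Lemma~\ref{lem:base}]
The members of $\cA$ use at most $r$ labels of $X_i$. So there is a set $U_i\subseteq X_i$ of $k_i$ unused labels. Let $\cC_i$ consist of all words supported on $U_i$.

Let $c$ be a check-product codeword supported on $M(\cA)$, and let $x$ be a point with $c(x)\ne0$. Some line-codeword is nonzero at $x$, so $x_i\in U_i$ for some $i$. The indicator of $x$ is therefore a line-codeword on the line $\ell=x\setminus\{x_i\}$. Moreover, $x\supseteq a$ for some $a\in\cA$, and $x_i\notin a$ because $x_i$ is unused. Hence $\ell\in L(\cA)$. Writing $c$ as a linear combination of these indicators completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Let $0\le k_i\le(|X_i|-2r)_+$. Since $(|X_i|-2r)_+\le(|X_i^0|-r)_++(|X_i^1|-r)_+$, we can write $k_i=k_i^0+k_i^1$ with integers $0\le k_i^h\le(|X_i^h|-r)_+$ for $h=0,1$.

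Each $\cA^b$ has a witness with dimensions $(k_i^{b_i})_i$. Take $2D$ matrices of variables $G_i^h$, of shape $k_i^h\times X_i^h$. For each $b$, Lemma~\ref{lem:generic} gives a nonzero polynomial in the entries of $(G_i^{b_i})_i$. As $\K$ is infinite, the product of these $2^D$ polynomials is nonzero at some point. This yields codes $\cC_i^h\subseteq\K^{X_i^h}$ of dimensions $k_i^h$ such that $(\cC_i^{b_i})_i$ is a witness for $\cA^b$ for every $b$ at once.

Set $\cC_i=\cC_i^0\oplus\cC_i^1$, which has dimension $k_i$. With these codes, a line-codeword of $X$ restricts on each box to zero or to a line-codeword of that box. Conversely, a line-codeword of a box, extended by zeros, is a line-codeword of $X$ on the line with the same anchor.

Now let $c\in\cC_1\boxplus\cdots\boxplus\cC_D$ be supported on $M(\cA)$. Its restriction to $X^b$ is a check-product codeword of that box, supported on $M(\cA^b)$. It is therefore a sum of line-codewords on lines of $L(\cA^b)\subseteq L(\cA)$. Extending by zeros and summing over $b$ gives the required expression for $c$.
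\end{proof}

\section{Bounding the Load After a Random Split}\label{sec:split}

It remains to prove Lemma~\ref{lem:split}, which is a statement about set systems alone. We bound a high moment of each sum in the definition of the load, one factor at a time.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Write $\Phi=\Phi_s(\cA)$. Assign each label of each $X_i$ to $X_i^0$ or $X_i^1$ by an independent fair coin. For each $b$, the set $V^b$ is then a uniformly random subset of $V$. For $T\subseteq V$, define
\[
  Y_{b,T}=\sum_{a\in\cA,\ a\supseteq T}(2/s)^{|a\setminus T|}\,\Ind\{a\setminus T\subseteq V^b\}.
\]
Then $\Phi_{s/2}(\cA^b)\le\max_TY_{b,T}$.

Fix $b$ and $T$, and write $Y=Y_{b,T}$. For any $F\subseteq V\setminus T$, grouping the anchors by $H=a\cap F$ gives
\begin{align*}
  \E[\,Y\mid F\subseteq V^b\,]
  &=\sum_{a\in\cA,\ a\supseteq T}(2/s)^{|a\cap F|}\,s^{-|a\setminus(T\cup F)|}\\
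  &\le\sum_{H\subseteq F}(2/s)^{|H|}\sum_{a\in\cA,\ a\supseteq T\cup H}s^{-|a\setminus(T\cup H)|}
  \ \le\ (1+2/s)^{|F|}\,\Phi .
\end{align*}
For an integer $u\ge1$, the power $Y^u$ is a nonnegative linear combination of indicators $\Ind\{F\subseteq V^b\}$ with $F\subseteq V\setminus T$ and $|F|\le uD$. Hence $\E[Y^{u+1}]\le e^{2uD/s}\,\Phi\,\E[Y^u]$. Iterating, for every integer $t\ge1$ we get
\begin{equation}\label{eq:moment}
  \E[Y_{b,T}^t]\le e^{t(t-1)D/s}\,\Phi^{t-1}\,\E[Y_{b,T}].
\end{equation}
The first moments satisfy
\begin{equation}\label{eq:first}
  \sum_{T\subseteq V}\E[Y_{b,T}]
  =\sum_{a\in\cA}\sum_{T\subseteq a}s^{-|a\setminus T|}
  =\sum_{a\in\cA}(s+1)^{|a|}s^{-|a|}
  \le(s+1)^D\,\Phi .
\end{equation}
There are $2^D$ boxes and $2(s+1)\le3s$, so \eqref{eq:moment} and \eqref{eq:first} give
\[
  \E\Bigl[\sum_{b,T}Y_{b,T}^t\Bigr]\le(3s)^De^{t(t-1)D/s}\,\Phi^t .
\]
Take $t=\lceil\sqrt s\,\rceil$, and choose a split for which the sum is at most its expectation. Then for all $b$ and $T$,
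\[
  Y_{b,T}\le(3s)^{D/t}e^{(t-1)D/s}\,\Phi\le(3es)^{D/\sqrt s}\,\Phi\le(9s)^{D/\sqrt s}\,\Phi.\qedhere
\]
\end{proof}

\section{Open Questions}\label{sec:open}

\begin{enumerate}
  \item As in \cite{KP25,CRS26}, our field has size exponential in $n^D$, because we use one polynomial for each support. Can the recursion be adapted to fields of polynomial or constant size?
  \item For large $n$, Theorem~\ref{thm:main} and Remark~\ref{rem:sharp} differ by a factor of $2^{O(D^2)}$. Is the true expansion of random codes over large fields $2^{-O(D)}\rho^D$?
  \item One motivation of \cite{CRS26} is to reach codes with prescribed automorphisms. Our splits ignore any symmetry of the coordinates. For which groups is there a version of Lemma~\ref{lem:glue} that stays within the invariant codes?
\end{enumerate}

\begin{thebibliography}{DELLM22}\small

\bibitem[AOP09]{AOP09} H.~Abo, G.~Ottaviani, and C.~Peterson. Induction for secant varieties of Segre varieties. \emph{Trans. Amer. Math. Soc.} 361 (2009), 767--792.

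\bibitem[Alo92]{Alo92} N.~Alon. The strong chromatic number of a graph. \emph{Random Structures Algorithms} 3 (1992), 1--7.

\bibitem[CRS26]{CRS26} E.~Chattopadhyay, N.~Ringach, and N.~Spooner. Two-sided product expanding codes via Rademacher matrices. arXiv:2610.02512, 2026. Also listed under the title \emph{Product expansion of random codes via analytic techniques}.

\bibitem[CHLT26]{CHLT26} Y.~Chen, M.~M.-Y.~Huang, Y.~Liu, and E.-C.~Tang. Cubical sheaf complexes with constant expansion with applications to asymptotically good qLTCs. arXiv:2609.28028, 2026.

\bibitem[DH26]{DH26} C.~Ding and M.-H.~Hsieh. Uniform three-fold product expansion of algebraic-geometry codes over a fixed field. arXiv:2611.08172, 2026.

\bibitem[DELLM22]{DELLM22} I.~Dinur, S.~Evra, R.~Livne, A.~Lubotzky, and S.~Mozes. Locally testable codes with constant rate, distance, and locality. In \emph{STOC}, 2022.

\bibitem[DHLV23]{DHLV23} I.~Dinur, M.-H.~Hsieh, T.-C.~Lin, and T.~Vidick. Good quantum LDPC codes with linear time decoders. In \emph{STOC}, 2023.

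\bibitem[DLV24]{DLV24} I.~Dinur, T.-C.~Lin, and T.~Vidick. Expansion of high-dimensional cubical complexes with application to quantum locally testable codes. In \emph{FOCS}, 2024.

\bibitem[GJ26]{GJ26} W.~Gay and F.~G.~Jeronimo. Asymptotically good quantum locally testable codes. arXiv:2609.20780, 2026.

\bibitem[JOR04]{JOR04} S.~Janson, K.~Oleszkiewicz, and A.~Ruci\'nski. Upper tails for subgraph counts in random graphs. \emph{Israel J. Math.} 142 (2004), 61--92.

\bibitem[KP22]{KP22} G.~Kalachev and P.~Panteleev. Two-sided robustly testable codes. arXiv:2206.09973, 2022.

\bibitem[KP25]{KP25} G.~Kalachev and P.~Panteleev. Maximally extendable product codes are good coboundary expanders. In \emph{FOCS}, 2025. arXiv:2501.01411.

\bibitem[LLL26]{LLL26} Y.~Li, Z.~Li, and Z.-W.~Liu. Transversal non-Clifford gates on almost-good quantum LDPC and quantum locally testable codes. arXiv:2604.01874, 2026.

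\bibitem[PK22]{PK22} P.~Panteleev and G.~Kalachev. Asymptotically good quantum and locally testable classical LDPC codes. In \emph{STOC}, 2022.

\bibitem[PK24]{PK24} P.~Panteleev and G.~Kalachev. Maximally extendable sheaf codes. arXiv:2403.03651, 2024.

\bibitem[Sch80]{Sch80} J.~T.~Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27 (1980), 701--717.

\bibitem[Zip79]{Zip79} R.~Zippel. Probabilistic algorithms for sparse polynomials. In \emph{EUROSAM}, 1979.

\end{thebibliography}

\end{document}
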